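# Continuous time limit of the entropy production for multiplicative and degenerate noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the continuous time limit of the entropy production of discrete time stochastic dynamics in any dimension, with even and odd variables and with a noise that may be multiplicative and degenerate. For every dynamics with asymptotically Gaussian steps, the limit is at least the usual bilinear form in the dissipation current plus a second quadratic term. This term compares the skewness of a step with a tensor built from the noise covariance. The Gaussian step attains the bound when the covariance has constant rank, which gives its limit exactly. For invertible covariance, the second term vanishes only if the precision matrix is a Killing tensor of flat space. For an energy conserving noise acting on the momenta, it is infinite for every Gaussian step. We then show that a step along the flow of the noise yields exactly the bilinear form, with no condition on the rank.

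## I. Introduction

In stochastic thermodynamics, the production of entropy compares the probability of a trajectory with that of its time reversal [1,2]. For a Fokker-Planck equation, its rate is a bilinear form in the dissipation part of the probability current, with coefficients given by the inverse of the noise covariance [3–5]. For stationary diffusions with even variables and degenerate noise, the inverse is replaced by the pseudo-inverse [6].

De Oliveira [7] obtained the bilinear form as the limit of the entropy production of a dynamics with Gaussian steps of duration $\tau$. His derivation requires an additive noise, an invertible covariance, and a density that is even under time reversal. For multiplicative noise the result was assumed. His two mechanical applications have singular covariances, and one of them, a noise that conserves energy, is also multiplicative.

The limit is known to be delicate. Katsoulakis, Pantazis and Rey-Bellet [8] showed that, for an equilibrium system with one variable or a diagonal multiplicative noise, the entropy production of the Gaussian (Euler-Maruyama) step does not tend to zero. They also found vanishing rates for the Milstein scheme and for an underdamped integrator with additive noise. Busiello, Hidalgo and Maritan [9,10] calculated the excess over the bilinear form for jump processes in one even variable. They concluded that it vanishes only for Gaussian jumps and constant diffusion, and they left the underdamped case open.

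Da Costa and Pavliotis [6] found an infinite entropy production for the Euler-Maruyama discretization of the Kramers equation. Related effects of multiplicative noise appear in Metropolis algorithms [11] and in the non-Gaussian corrections to short time propagators [12]. A recent derivation of the entropy production discretizes the space of states instead of time [13].

Here we treat any dimension, any rank of the covariance, both parities, and densities that need be neither even nor stationary. We obtain three results.

1. A lower bound, Eq. (13), holds for all asymptotically Gaussian dynamics. It adds a skewness term to the bilinear form.
2. The limit for the Gaussian step is given exactly by Eq. (23), for any covariance of constant rank. The formula assumed in [7] is therefore not in general the limit of the dynamics used there.
3. A step along the flow of the noise has the bilinear form as its limit, Eq. (31), for multiplicative noise of arbitrary and even variable rank.

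The bilinear form and the integration methods are known. What is new is the bound, the two limits, and the resulting criterion for the validity of Gaussian steps.

## II. Evolution equation

### A. Forces and noise

The state is a vector $x\in\mathbb R^d$. Its time reversal is $\bar x_i=\theta_ix_i$, with $\theta_i=1$ for even and $\theta_i=-1$ for odd variables. Repeated indices are summed, except those of $\theta$, and the Boltzmann constant is set to one. The Fokker-Planck equation is

$$\frac{\partial\rho}{\partial t}=-\partial_i(F_i\rho)+\frac12\partial_i\partial_j(\Gamma_{ij}\rho),\tag{1}$$

where $F$ and $\Gamma$ are smooth and $\Gamma$ is symmetric and positive semidefinite. We denote by $\mathcal V_x$ the range of $\Gamma(x)$ and by $B$ its pseudo-inverse.

For any tensor field we write $\tilde T_{i\cdots k}(x)=\theta_i\cdots\theta_kT_{i\cdots k}(\bar x)$. We assume $\tilde\Gamma=\Gamma$, which is weaker than the parity conditions of [7]. The dissipative force, the reversible force, and the dissipation current are

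$$D=\frac{F+\tilde F}2,\qquad F^r=\frac{F-\tilde F}2,\qquad J_i=D_i\rho-\frac12\partial_j(\Gamma_{ij}\rho).\tag{2}$$

For a symmetric tensor of order $n$ we define

$$|T|_\Gamma^2=\lim_{\epsilon\downarrow0}\,T\cdot[(\Gamma+\epsilon)^{-1}]^{\otimes n}T.\tag{3}$$

The limit is monotone. It equals $T\cdot B^{\otimes n}T$ if $T\in\mathcal V_x^{\otimes n}$ and is infinite otherwise. The bilinear form is

$$\Pi=2\int\frac{|J|_\Gamma^2}{\rho}\,dx.\tag{4}$$

Our results involve the symmetric tensor

$$\kappa_{ijk}=\frac12\left(\Gamma_{il}\partial_l\Gamma_{jk}+\Gamma_{jl}\partial_l\Gamma_{ki}+\Gamma_{kl}\partial_l\Gamma_{ij}\right).\tag{5}$$

For any vector $\eta$, with $v=\Gamma\eta$, it obeys

$$\kappa_{ijk}\eta_i\eta_j\eta_k=\frac32\,v_l\,\eta_i\eta_j\,\partial_l\Gamma_{ij}.\tag{6}$$

If a smooth field $n$ satisfies $\Gamma n=0$, then $n_i\partial_l\Gamma_{ij}=-\Gamma_{ij}\partial_ln_i$, so that

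$$n_i\,\kappa_{ijk}\,\eta_j\eta_k=-v_iv_l\,\partial_ln_i.\tag{7}$$

### B. Discrete time dynamics

A discrete time dynamics is a family of transition probabilities $K(dx'|x)$ depending on $\tau$. Let $\xi=(x'-x)/\sqrt\tau$, and let $\langle\cdot\rangle_x$ be the average at fixed $x$. The dynamics is *consistent* if, uniformly for $x$ in bounded sets,

$$\frac{\langle\xi_i\rangle_x}{\sqrt\tau}\to F_i,\qquad\langle\xi_i\xi_j\rangle_x\to\Gamma_{ij},\qquad\langle|\xi|^9\rangle_x=O(1).\tag{8}$$

It is *asymptotically Gaussian with skewness* $\mu$ if two more conditions hold in the same uniform sense. The fourth and sixth moments of $\xi$ tend to those of a centered Gaussian of covariance $\Gamma$. The third cumulant of $\xi$, divided by $\sqrt\tau$, tends to a smooth tensor $\mu$. In that case

$$\frac{\langle\xi_i\xi_j\xi_k\rangle_x}{\sqrt\tau}\to\mu_{ijk}+F_i\Gamma_{jk}+F_j\Gamma_{ki}+F_k\Gamma_{ij}.\tag{9}$$

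Every consistent Gaussian $K$ has $\mu=0$, however its mean and covariance depend on $\tau$.

## III. Production of entropy

### A. Time reversal

Let $\rho'$ be the distribution reached from $\rho$ in one step, and let $\tilde K(dx|x')=K(d\bar x|\bar x')$. The probabilities of a step and of its time reversal are

$$P=\rho(dx)K(dx'|x),\qquad Q=\rho'(dx')\tilde K(dx|x').\tag{10}$$

With $\mathcal H(P|Q)=\int\ln(dP/dQ)\,dP$, the rate of entropy production is

$$\Pi_\tau=\frac1\tau\mathcal H(P|Q).\tag{11}$$

Starting the reversed step from $\rho'$ is the convention of [5]. If it is started from $\rho$, we obtain a rate $\Pi_\tau^0$, which for even densities is the one used in [7]. The chain rule for the relative entropy gives

$$\Pi_\tau^0=\Pi_\tau+\frac1\tau\mathcal H(\rho'|\rho)\ge\Pi_\tau.\tag{12}$$

We prove lower bounds for $\Pi_\tau$ and upper bounds for $\Pi_\tau^0$, so that our limits hold for both.

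### B. Lower bound

*Let the initial distribution, which may depend on $\tau$, converge weakly to a smooth positive density $\rho$. Every consistent dynamics obeys $\liminf\Pi_\tau\ge\Pi$. If it is asymptotically Gaussian, then*

$$\liminf_{\tau\to0}\Pi_\tau\ge\Pi+\frac13\int|\mu^+-\kappa|_\Gamma^2\,\rho\,dx,\qquad\mu^+=\frac{\mu+\tilde\mu}2.\tag{13}$$

No condition is placed on the rank of $\Gamma$, and either term may be infinite.

We start from the Donsker-Varadhan inequality [14], $\mathcal H(P|Q)\ge\langle f\rangle_P-\ln\langle e^f\rangle_Q$, valid for bounded $f$. Given a function $\phi$, let $f$ be $\phi$ truncated to $[-1,1]$. Then $|f-\phi|\le|\phi|^3$ and $e^f-1\le f+\phi^2/2+|\phi|^3$. Using $\ln y\le y-1$, we find

$$\mathcal H(P|Q)\ge\langle\phi\rangle_P-\langle\phi\rangle_Q-\frac12\langle\phi^2\rangle_Q-\langle|\phi|^3\rangle_P-2\langle|\phi|^3\rangle_Q.\tag{14}$$

Choosing $\phi$ linear in $\xi$ amounts to the short time uncertainty relation [15]. We add a cubic term.

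Let $u_i$ and $w_{ijk}$ be smooth fields of compact support, with $w$ symmetric, and set $u'_k=u_k-3w_{ijk}\Gamma_{ij}$. Let $\chi$ be a smooth cutoff equal to one near their supports. Define

$$U(x,x')=\chi(x)\chi(x')\,u'\!\left(\frac{x+x'}2\right),$$

and define $W(x,x')$ from $w$ in the same way. We take

$$\phi=\sqrt\tau\,(U_i\xi_i+W_{ijk}\xi_i\xi_j\xi_k),\tag{15}$$

which changes sign when $x$ and $x'$ are exchanged. By (8), the cubic terms in (14) are $O(\tau^{3/2})$.

We have $U=u'+\frac12\sqrt\tau\,\xi_l\partial_lu'+O(\tau|\xi|^2)$, and similarly for $W$. Equations (8) and (9) and the Gaussian fourth moments give

$$\frac{\langle\phi\rangle_x}\tau\to u'_kF_k+\frac12\Gamma_{kl}\partial_lu'_k+w_{ijk}(\mu_{ijk}+3\Gamma_{ij}F_k)+\frac32\Gamma_{ij}\Gamma_{kl}\partial_lw_{ijk}.$$

When $u'$ is substituted, the terms containing $wF$ and $\partial w$ cancel. The remaining derivative term is $-\frac32w_{ijk}\Gamma_{kl}\partial_l\Gamma_{ij}=-w\cdot\kappa$. Therefore

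$$\frac{\langle\phi\rangle_x}\tau\to u\cdot F+\frac12\Gamma_{kl}\partial_lu_k+w\cdot(\mu-\kappa).\tag{16}$$

To leading order, $\phi/\sqrt\tau$ is the sum of $u\cdot\xi$ and a Hermite polynomial of third degree. The Gaussian moments then give

$$\frac{\langle\phi^2\rangle_x}\tau\to u\cdot\Gamma u+6\,w\cdot\Gamma^{\otimes3}w.\tag{17}$$

Both limits are uniform, and $\phi$ vanishes for $x$ outside a fixed bounded set.

Under $Q$, the step goes from $x'$ to $x$ and has coefficients $\tilde F$, $\Gamma$ and $\tilde\mu$. Its initial distribution $\rho'$ also converges weakly to $\rho$. As $\phi$ is antisymmetric, $-\langle\phi\rangle_Q/\tau$ tends to the average over $\rho$ of (16) with $\tilde F$ and $\tilde\mu$. Inserting these limits in (14) and integrating by parts,

$$\liminf\Pi_\tau\ge\int\Big[2u\cdot J-\frac\rho2\,u\cdot\Gamma u+2\rho\,w\cdot(\mu^+-\kappa)-3\rho\,w\cdot\Gamma^{\otimes3}w\Big]dx.\tag{18}$$

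Now let $0\le\psi\le1$ be smooth with compact support, and choose

$$u=2\psi(\Gamma+\epsilon)^{-1}\frac J\rho,\qquad w=\frac\psi3[(\Gamma+\epsilon)^{-1}]^{\otimes3}(\mu^+-\kappa).$$

We use $\Gamma\le\Gamma+\epsilon$ and $\psi^2\le\psi$ in (18), and let $\psi\uparrow1$ and $\epsilon\downarrow0$. Monotone convergence yields (13). With $w=0$ only (8) is needed, which proves the statement for consistent dynamics.

### C. Upper bound

We call a function *tame* if it is smooth and it and each of its derivatives grow at most polynomially. We call $\rho$ *regular* if $\ln\rho$ is tame and all moments of $\rho$ are finite. A field has *bounded derivatives* if all its derivatives of order one or higher are bounded. In Secs. IV and V, the initial density $\rho$ is fixed and regular.

For mutually absolutely continuous $P$ and $Q$, let $\ell=\ln(dP/dQ)$. Taylor's theorem gives $|e^{-\ell}-1+\ell-\ell^2/2|\le|\ell|^3(1+e^{-\ell})/6$. Averaging over $P$, with $\langle e^{-\ell}\rangle_P=1$, we obtain

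$$\Big|\langle\ell\rangle_P-\frac12\langle\ell^2\rangle_P\Big|\le\frac16\big(\langle|\ell|^3\rangle_P+\langle|\ell|^3\rangle_Q\big).\tag{19}$$

The dynamics to which we apply (19) have three stages. Let $F^0$ be a field with bounded derivatives and $\tilde F^0=-F^0$, and let $R$ be its flow during a time $\tau/2$. A step is

$$y=R(x),\qquad y\to y'\ \text{ with probability }K_0,\qquad x'=R(y').\tag{20}$$

Time reversal turns $R$ into $R^{-1}$, and the relative entropy is invariant under the bijection $(x,x')\to(y,y')$. Hence $\tau\Pi_\tau^0$ is the relative entropy of $\rho_+(y)K_0(dy'|y)\,dy$ with respect to $\rho_-(y')\tilde K_0(dy|y')\,dy'$. Here $\rho_\pm$ is the image of $\rho$ under $R^{\pm1}$, and $\ln\rho_\pm=\ln\rho+O(\tau)$.

The middle stage will be generated by a standard Gaussian vector $z$. We set $h=\sqrt\tau$, and from now on $O(h^n)$ denotes a term bounded by $Ch^n(1+|y|+|z|)^Ce^{C|z|}$ for $h\le1$. We lift the two probabilities to a space that records the noise, which cannot decrease their relative entropy. Suppose that on this space

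$$\ell=h\,\ell_1(y,z)+h^2\ell_2(y,z)+O(h^3),$$

where $\ell_1$ and $\ell_2$ are continuous and $O(1)$, and $\ell_1$ is odd in $z$. Suppose also that $-\ell$ has an expansion of the same type under the reversed probability. The right side of (19) is then $O(h^3)$, and

$$\limsup\Pi_\tau^0\le\lim\frac{\langle\ell\rangle_P}\tau=\int\langle\ell_2\rangle_z\,\rho\,dy=\frac12\int\langle\ell_1^2\rangle_z\,\rho\,dy.\tag{21}$$

It is thus enough to calculate $\ell_1$.

## IV. Gaussian step

### A. Rate of entropy production

We assume here that $\Gamma$ has constant rank, that $F$, $\Gamma$ and $B$ are tame, and that $F^r-F^0\in\mathcal V_x$ at every point. With $F^1=F-F^0$, the middle stage is

$$y'=y+v,\qquad v=\tau F^1(y)+\sqrt\tau\,\zeta,\qquad\zeta=\Gamma^{1/2}(y)z.\tag{22}$$

If $\Gamma$ is invertible we may take $F^0=0$, which is precisely the dynamics of [7]. *Under these assumptions,*

$$\lim\Pi_\tau=\lim\Pi_\tau^0=2\int\frac{|J|_\Gamma^2}\rho\,dx+\frac13\int|\kappa|_\Gamma^2\,\rho\,dx,\tag{23}$$

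*whether the right side is finite or infinite.*

The full step is $x'-x=\tau F(x)+h\zeta+O(h^3)$, so it is asymptotically Gaussian with $\mu=0$. The lower bound follows from (13). For the upper bound we may suppose the right side of (23) finite. Then $J\in\mathcal V_x$ and $\kappa\in\mathcal V_x^{\otimes3}$ almost everywhere, and by continuity everywhere.

We first show that a step can be retraced. Consider the closed submanifold $\mathcal M=\{(y,v):v\in\mathcal V_y\}$ of $\mathbb R^{2d}$. It is defined locally by equations $n(y)\cdot v=0$, with $\Gamma n=0$. By (7),

$$v_iv_l\,\partial_ln_i=0\qquad\text{for }v\in\mathcal V_y.\tag{24}$$

This says that the flow $(y,v)\to(y+tv,v)$ is tangent to $\mathcal M$, and so preserves it. Such a property is known as geodesic invariance [16]. It follows that $(y,v)\to(y+v,-v)$ is an involution of $\mathcal M$.

Summing (24) over the columns of $\Gamma^{1/2}$ gives $n_i\partial_j\Gamma_{ij}=-\Gamma_{ij}\partial_jn_i=0$. Since $J\in\mathcal V_y$, we conclude that $D\in\mathcal V_y$. Thus $F^1$ and $\tilde F^1$ lie in $\mathcal V_y$, and both the forward and the reversed probabilities are carried by $\mathcal M$.

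Next we need the Jacobian of the involution. We use the volume $dy\,dc$, where $v=c_\alpha e_\alpha(y)$ in a local orthonormal basis of $\mathcal V_y$. The flow is $\dot y=v$, $\dot c_\alpha=v\cdot(v\cdot\nabla)e_\alpha$. Since $e_\alpha\cdot(v\cdot\nabla)e_\alpha=0$, its divergence is

$$c_\alpha\nabla\cdot e_\alpha+v\cdot(e_\alpha\cdot\nabla)e_\alpha=v\cdot\omega,\qquad\omega_i=\partial_jM_{ij},$$

where $M=\Gamma B$ is the projector on $\mathcal V_y$. The reflection $v\to-v$ preserves the volume. If $Z$ is the product of the nonzero eigenvalues of $\Gamma$, the logarithm of the ratio of the two densities on $\mathcal M$ is

$$\begin{aligned}\ell={}&\ln\frac{\rho_+(y)}{\rho_-(y')}+\frac12\ln\frac{Z(y')}{Z(y)}-\int_0^1v\cdot\omega(y+tv)\,dt\\&+\frac1{2\tau}\Big[|v+\tau\tilde F^1(y')|^2_{\Gamma(y')}-|v-\tau F^1(y)|^2_{\Gamma(y)}\Big].\end{aligned}\tag{25}$$

As $\partial_l\ln Z=B_{ij}\partial_l\Gamma_{ij}$, all functions in (25) are tame. Hence $\ell$ is smooth in $h$, vanishes at $h=0$, and has the expansion required in Sec. III C. Under the reversed probability, $-\ell$ has the same form, with $F^1\leftrightarrow\tilde F^1$ and $\rho_+\leftrightarrow\rho_-$. Using $F^1+\tilde F^1=2D$, we find

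$$\ell_1=\zeta\cdot\Big(2BD-\nabla\ln\rho+\frac12\nabla\ln Z-\omega\Big)+\frac12\zeta_i\zeta_j\zeta_k\,\partial_kB_{ij}.\tag{26}$$

Let $\eta=B\zeta$, a Gaussian vector of covariance $B$. Differentiating $\Gamma B\Gamma=\Gamma$ gives $\zeta_i\zeta_j\partial_kB_{ij}=-\eta_i\eta_j\partial_k\Gamma_{ij}$. By (6), the last term of (26) equals

$$-\frac13\kappa_{ijk}\eta_i\eta_j\eta_k=-\frac13Y-\kappa_{ijk}B_{ij}\eta_k,$$

where $Y=\kappa_{ijk}(\eta_i\eta_j\eta_k-3B_{ij}\eta_k)$. This Hermite polynomial is orthogonal to the linear functions of $\eta$, and its variance is $6|\kappa|_\Gamma^2$.

From (5), and from the divergence of $\Gamma=M\Gamma$, we have

$$\kappa_{ijk}B_{ij}=M_{jl}\partial_l\Gamma_{jk}+\frac12\Gamma_{kl}\partial_l\ln Z,\qquad\partial_l\Gamma_{lk}=\omega_j\Gamma_{jk}+M_{jl}\partial_l\Gamma_{jk}.$$

The terms in $Z$ cancel, and the other linear terms combine into the dissipation current:

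$$\ell_1=\frac2\rho\,\eta\cdot J-\frac13Y.\tag{27}$$

Therefore $\frac12\langle\ell_1^2\rangle_z=2|J|_\Gamma^2/\rho^2+\frac13|\kappa|_\Gamma^2$, and (21) completes the proof of (23).

### B. Noises without excess

Let $\Gamma$ be invertible. Equations (13) and (23) show that no consistent Gaussian dynamics has a smaller limit than the step (22). If $\Pi$ is finite, a Gaussian dynamics can reproduce it only if $\kappa=0$, and then (22) does so.

The condition $\kappa=0$ means that $v_iv_jv_k\partial_kB_{ij}=0$ for all $v$, which defines a Killing tensor of flat space. Equivalently, $v\cdot B(x+tv)v$ does not depend on $t$, that is,

$$(x-y)\cdot B(x)(x-y)=(x-y)\cdot B(y)(x-y)\quad\text{for all }x,y.\tag{28}$$

Differentiating twice in $y$ at $y=0$, we recover the classical fact [17] that $B(x)$ is a polynomial of degree at most two.

For $d=1$, (28) forces $B$ to be constant, in agreement with [10]. For $d\ge2$ there are multiplicative noises without excess. An example is $B_{ij}=\delta_{ij}+(\Omega x)_i(\Omega x)_j$, with $\Omega$ a constant antisymmetric matrix.

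If $B$ is bounded, however, it must be constant for $\kappa$ to vanish. Boundedness is preserved by any change of variables whose inverse has a bounded Jacobian matrix. Such a change can thus remove the excess only by making the noise additive, which is impossible when the metric $B$ has nonzero Riemann curvature.

For an isotropic noise, $\Gamma_{ij}=2\mathcal D(x)\delta_{ij}$, the excess is

$$\frac13\int|\kappa|_\Gamma^2\,\rho\,dx=\frac{d+2}2\int\frac{|\nabla\mathcal D|^2}{\mathcal D}\,\rho\,dx.\tag{29}$$

For $d=1$ this is the result of [9,10]. It has the same form as the entropy anomaly of a Brownian particle of small inertia in a temperature gradient [18].

## V. A step along the noise

According to (13), the excess can be removed only by giving the step the right skewness. We do so with no assumption on the rank of $\Gamma$.

Let $\Gamma_{ij}=\sigma_{ai}\sigma_{aj}$, where the finitely many vector fields $\sigma_a$, and also $F^r$, have bounded derivatives. We assume a noise-dissipation relation of the general form

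$$D_i=\frac12\partial_j\Gamma_{ij}+\frac12\Gamma_{ij}A_j,\tag{30}$$

with $A$ tame. Then $J=\frac12\rho\,\Gamma(A-\nabla\ln\rho)$. A reservoir at inverse temperature $\beta$ corresponds to $A=-\beta\nabla E$, where $E$ is the energy, and an isolated system to $A=0$. In general $A$ need not be a gradient, and a pointwise solution of (30) exists almost everywhere whenever $\Pi$ is finite.

We may suppose that $\tilde A=A$, replacing $A$ by $(A+\tilde A)/2$. We may also suppose that $\tilde\sigma_a=\pm\sigma_a$, replacing each $\sigma_a$ by the two fields $(\sigma_a\pm\tilde\sigma_a)/2$. Neither replacement changes (1).

In (20) we take $F^0=F^r$. For the middle stage we define

$$g_a=\frac12(\nabla\cdot\sigma_a+\sigma_a\cdot A),\qquad g^\tau=\frac g{1+\tau|g|^2},\qquad s=\tau g^\tau(y)+\sqrt\tau\,z.$$

The point $y'=\Phi_s(y)$ is reached by following the field $s_a\sigma_a$ for unit time. This is an integrator of the Wong-Zakai type [19,20]. The denominator in $g^\tau$, a device taken from [21], ensures that $|s|\le h(|z|+1/2)$. *For this dynamics,*

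$$\lim\Pi_\tau=\lim\Pi_\tau^0=2\int\frac{|J|_\Gamma^2}\rho\,dx.\tag{31}$$

To prove it, we expand the flow,

$$y'-y=s_a\sigma_a+\frac12s_as_b(\sigma_a\cdot\nabla)\sigma_b+O(h^3).\tag{32}$$

The covariance per unit time tends to $\Gamma$. The mean per unit time tends to $g_a\sigma_a+\frac12(\sigma_a\cdot\nabla)\sigma_a$, which equals $D$ by (30). The full step is thus consistent, and $\liminf\Pi_\tau\ge\Pi$.

Each $g_a$ has the same parity as $\sigma_a$, so $\tilde K_0=K_0$. The map $(y,s)\to(\Phi_s(y),-s)$ is an involution, and its Jacobian is given by Liouville's formula. Comparing the two densities in the variables $(y,s)$, as in reversible jump sampling [22], we get

$$\begin{aligned}\ell={}&\ln\frac{\rho_+(y)}{\rho_-(y')}-\int_0^1s_a(\nabla\cdot\sigma_a)(\Phi_{ts}(y))\,dt\\&+s\cdot[g^\tau(y)+g^\tau(y')]+\frac\tau2\big[|g^\tau(y')|^2-|g^\tau(y)|^2\big].\end{aligned}\tag{33}$$

By Gronwall's inequality, $\Phi_s(y)$ and its derivatives in $s$ are bounded by a polynomial in $|y|$ times $e^{C|s|}$. The expansion of Sec. III C therefore holds, and by symmetry it also holds for the reversed probability. Its first coefficient is

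$$\ell_1=z_a(2g_a-\nabla\cdot\sigma_a-\sigma_a\cdot\nabla\ln\rho)=z_a\,\sigma_a\cdot(A-\nabla\ln\rho).\tag{34}$$

It follows that

$$\frac12\langle\ell_1^2\rangle_z=\frac12(A-\nabla\ln\rho)\cdot\Gamma(A-\nabla\ln\rho)=\frac{2|J|_\Gamma^2}{\rho^2},$$

and (21) gives (31).

The skewness of this step comes from the quadratic term in (32). Its contraction with $\eta_i\eta_j\eta_k$ is $3(\eta\cdot\sigma_a)(\eta\cdot\sigma_b)\,\eta\cdot(\sigma_a\cdot\nabla)\sigma_b$, which coincides with (6). The bound (13) is thus attained both at $\mu=0$ and at $\mu=\kappa$.

## VI. Stationary states and finite times

So far the upper bounds concern one step from a fixed density. They extend to the distributions generated by the discrete dynamics itself, with no estimate on their derivatives. Let $\Pi^*[\rho]$ be the right side of (23) or (31), according to the dynamics used.

*(a) Suppose that the dynamics has stationary distributions $\rho_\tau$ converging weakly to a regular $\rho$, with each moment bounded uniformly in $\tau$ and $\mathcal H(\rho_\tau|\rho)<\infty$. Then $\Pi_\tau[\rho_\tau]\to\Pi^*[\rho]$.*

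*(b) Let $\rho(t)$, $0\le t\le T$, be a solution of (1) with $\ln\rho$ tame in $(t,x)$, and let $\tau=T/N$. Suppose that the distributions $\rho_n$ of the dynamics started from $\rho(0)$ have uniformly bounded moments of each order, and converge weakly to $\rho(t)$ when $n\tau\to t$. Then*

$$\sum_{n<N}\tau\,\Pi_\tau[\rho_n]\to\int_0^T\Pi^*[\rho(t)]\,dt.\tag{35}$$

These hypotheses express the ordinary weak convergence of the dynamics. A similar one is made in [8].

The lower bounds follow from Sec. III B, together with Fatou's lemma in case (b). For the upper bounds we may suppose $\Pi^*$ finite. Let $r_n=\rho$ in case (a) and $r_n=\rho(n\tau)$ in case (b). We compare a trajectory of $N$ steps with the reversed trajectory started from $r_N$. By the chain rule, their relative entropy is $\sum_n\tau\Pi_\tau[\rho_n]+\mathcal H(\rho_N|r_N)$.

We now lift each step as before. The logarithm of the ratio of the lifted probabilities is $\ln(\rho_0/r_0)+\sum_n\ell^{(n)}$. Here $\ell^{(n)}$ is (25) or (33), with $\rho_+$ built from $r_n$ and $\rho_-$ from $r_{n+1}$, so that the intermediate densities cancel. Hence

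$$\sum_{n<N}\tau\,\Pi_\tau[\rho_n]\le\mathcal H(\rho_0|r_0)+\sum_{n<N}\langle\ell^{(n)}\rangle.\tag{36}$$

Since $\ell_1$ is odd in $z$, we have $\langle\ell^{(n)}\rangle/\tau=\langle\ell_2\rangle+O(h)$. The function $\langle\ell_2\rangle_z$ is continuous and grows polynomially. Its average therefore converges to its average over $\rho$, which is $\Pi^*$ by (21). In case (b), $\ell_2$ contains the additional term $-\partial_t\ln\rho$, whose average over $\rho(t)$ vanishes.

In case (a), we divide (36) by $N\tau$ and let $N\to\infty$ before $\tau\to0$. In case (b), the first term on the right of (36) is zero, and dominated convergence gives (35).

## VII. Mechanical system

### A. Contact with reservoirs

Let $x=(q,p)$ and $E=|p|^2/2m+V(q)$. The noise and the dissipation act only on the momenta. We assume that the forces, the momentum block of $\Gamma$, and the inverse of this block are tame.

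We take $F^0=(p/m,0)$. A step then consists of half a free flight, a Gaussian change of the momenta, and another half flight. Equation (23) applies, and it is finite although $\Gamma$ is singular.

Only derivatives with respect to $p$ occur in (5). The excess therefore vanishes for friction matrices and temperatures that depend in any manner on the positions. When the noise depends on the momenta, the excess is given by (23) with $\kappa$ calculated in momentum space. For Gaussian steps, this answers the question on the underdamped case raised in [10].

### B. Isolated system

The energy conserving noise of [7] is generated by the fields

$$\sigma_{(ij)}=\sqrt{\lambda_{ij}}\left(p_j\frac\partial{\partial p_i}-p_i\frac\partial{\partial p_j}\right),\qquad i<j,$$

with constants $\lambda_{ij}\ge0$, not all zero, and $A=0$. Since $\Gamma\nabla E=0$, we may take $n=\nabla E$ in (7). The vector $v=\Gamma\eta$ has only momentum components, so

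$$(\partial_iE)\,\kappa_{ijk}\eta_j\eta_k=-\frac{|v|^2}m.\tag{37}$$

Thus $\kappa\notin\mathcal V_x^{\otimes3}$ wherever $\Gamma\ne0$. By (13), *every consistent Gaussian dynamics for this system has $\Pi_\tau\to\infty$.* This holds even when $\rho$ is an equilibrium density, and even if a small noise is added to make the covariance invertible.

The step of Sec. V has no such defect. Let $\nabla V$ have bounded derivatives. Here $g=0$, and the middle stage is the rotation $p'=e^\Omega p$, where $\Omega$ is antisymmetric with independent centered Gaussian entries of variance $\tau\lambda_{ij}$ above the diagonal. The energy is conserved exactly. If $\rho$ depends only on $E$, then (33) gives $\ell=0$ for every $\tau$. For any regular density, (31) gives

$$\lim\Pi_\tau=\frac12\sum_{i<j}\lambda_{ij}\int\frac1\rho\left(p_j\frac{\partial\rho}{\partial p_i}-p_i\frac{\partial\rho}{\partial p_j}\right)^2dq\,dp.\tag{38}$$

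This is the rate stated in [7] for an isolated system, now obtained as the limit of a discrete time entropy production.

## VIII. Conclusion

The drift and the covariance determine the Fokker-Planck equation of a discrete time dynamics, but not its entropy production. A third cumulant that disappears from the evolution equation contributes to the entropy production through its distance from $\kappa$. For Gaussian steps this contribution may be zero, finite or infinite, and (23) gives its value for any noise of constant rank. It is absent when the step follows the flow of the noise, whatever the rank.

The lower bound needs only smoothness and local moment conditions. The exact limits also use the stated growth conditions, and Sec. VI assumes weak convergence of the dynamics. For a Gaussian step with a covariance of variable rank, we have established only the lower bound.
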